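# A Wronskian proof of the Guijarro–Wilhelm focal radius estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guijarro and Wilhelm bounded the second fundamental form of a submanifold in terms of its focal radius and a lower curvature bound on the ambient manifold. We prove their sharp estimate directly from the Jacobi equation, by checking the sign of one derivative at one point. The proof uses no transverse Jacobi equation, Riccati comparison, index form, parallel transport or integration. It works in every codimension and extends to intermediate Ricci curvature.

## 1. Introduction

### The theorem

Let $M$ be a complete Riemannian $n$-manifold and let $N$ be a submanifold with $1\le\dim N<n$. We do not assume that $N$ is closed or complete. For a unit normal vector $v$ at $p\in N$, let $S_ve=(\nabla_ev)^\top$ be the shape operator, so that
$$\langle S_vx,y\rangle=-\langle \mathrm{II}(x,y),v\rangle .$$
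The norm $|\mathrm{II}|$ is the operator norm, the maximum of $|\mathrm{II}(x,y)|$ over unit vectors $x,y$.

Let $\rho(v)\in(0,\infty]$ be the focal radius of $N$ along the geodesic $\gamma(t)=\exp_p(tv)$, $t\in\mathbb R$. This is the least $|t|$ for which $tv$ is a critical point of the normal exponential map, or $\infty$ if there is no such $t$. Thus $\rho(-v)=\rho(v)$. The focal radius of $N$ is $\rho(N)=\inf_v\rho(v)$.

For $c\in\mathbb R$, let $\operatorname{sn}_c$ solve $y''+cy=0$ with $y(0)=0$ and $y'(0)=1$, and put $\operatorname{ct}_c=\operatorname{sn}_c'/\operatorname{sn}_c$. Thus
$$\operatorname{ct}_1(t)=\cot t,\qquad \operatorname{ct}_0(t)=1/t,\qquad \operatorname{ct}_{-1}(t)=\coth t .$$
Values at $0$ and $\infty$ are understood as limits. Throughout, $\kappa\in\{-1,0,1\}$.

**Theorem 1** ([GW1, Theorem A]). *If $\sec_M\ge\kappa$, then*
$$|\mathrm{II}|\le \operatorname{ct}_\kappa(\rho(N)).$$
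*In particular, if $\kappa=0$ and $\rho(N)=\infty$, then $N$ is totally geodesic.*

The condition $\operatorname{Ric}_k\ge k\kappa$ means that $\sum_{i=1}^k\sec(u,x_i)\ge k\kappa$ for all orthonormal $u,x_1,\dots,x_k$.

**Theorem 2** ([GW1, Theorem 3.1]). *If $\operatorname{Ric}_k\ge k\kappa$ and $\dim N\ge k$, then for every unit normal $v$ at $p$ and all orthonormal $e_1,\dots,e_k\in T_pN$,*
$$\Big|\sum_{i=1}^k\langle S_ve_i,e_i\rangle\Big|\le k\operatorname{ct}_\kappa(\rho(v)).$$

### Earlier proofs

I know of three routes to these estimates.

1. **The transverse Jacobi equation.** Guijarro and Wilhelm use their comparison lemma from [GW2]. That lemma rests on Wilking's transverse Jacobi equation [Wi] and on Riccati comparison.

2. **The Riccati equation.** Chahine [Ch, Lemma 3.1] traces the Riccati equation for the tubes around $N$ over a parallel $k$-plane. He finds the initial value from the singular expansion of their shape operators at $t=0$, and then applies scalar Riccati comparison. He deduces the bound $\rho(N)\le\pi/2$ for $\kappa=1$. Theorem 2 follows from his lemma by the same blow-up argument.

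3. **The index form.** One first proves the index lemma, which says that the index form is nonnegative before the first focal point. One then evaluates the index form on $\operatorname{sn}_\kappa(\ell-t)E_i(t)$, with $E_i$ parallel. The method is classical; compare [Wa]. Chow and Wan [CW, Lemmas 3.1 and 3.2] prove Theorem 2 this way for hypersurfaces and $\kappa=1$. Kwong, Lee and Ricci [KLR, §2.1] use the same test fields, with $\kappa=0$, along minimizing geodesics in any codimension.

The last two are the simplest earlier proofs known to me.

### What is new

The theorems are due to Guijarro and Wilhelm. The contribution here is the proof. We consider the Wronskian form
$$\langle fJ'-f'J,\,K\rangle$$
on the finite-dimensional space of $N$-Jacobi fields, where $f$ is a model solution vanishing at a time $\ell$ before the first focal point. This form is positive definite at time $\ell$. The Jacobi equation prevents it from degenerating at any earlier positive time. Its nonnegativity at time $0$ is the desired estimate.

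The underlying ideas are classical. Comparison by a Wronskian is due to Sturm. Examining a null vector at the moment when positivity fails is familiar from matrix Riccati comparison [E] and from Hamilton's tensor maximum principle [H]. Deriving a lower bound from the absence of later singularities goes back to Hopf and Green [G]. To my knowledge they have not previously been combined into a direct proof of Theorems 1 and 2.

## 2. The Wronskian form

Fix $v$ and $\gamma$ as above, and write $RX=R(X,\gamma')\gamma'$. The operator $R$ is symmetric, and $\langle RX,X\rangle=\sec(\gamma',X)|X|^2$ for nonzero $X\perp\gamma'$.

Let $\Lambda$ be the space of normal $N$-Jacobi fields along $\gamma$. These are the fields $J\perp\gamma'$ with
$$J''=-RJ,\qquad J(0)\in T_pN,\qquad J'(0)^\top=S_vJ(0).$$
They also satisfy $J'\perp\gamma'$. Counting initial conditions gives $\dim\Lambda=n-1$, and every vector of $T_pN$ occurs as some $J(0)$.

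We use the standard description of focal points: for $t\neq0$, the vector $tv$ is a critical point of the normal exponential map exactly when some nonzero $J\in\Lambda$ vanishes at $t$ [dC, Chapter 10, §4]. This is the only geometric result we quote.

The space $\Lambda$ has two basic properties.

**(a)** *For $0<t<\rho(v)$, the map $J\mapsto J(t)$ is an isomorphism from $\Lambda$ onto $\gamma'(t)^\perp$.* Indeed, it is injective and the dimensions agree.

**(b)** *For $J,K\in\Lambda$ we have $\langle J',K\rangle=\langle J,K'\rangle$.* Indeed, the difference is constant because $R$ is symmetric, and it vanishes at $0$ because $S_v$ is symmetric.

Now fix $c<\kappa$ and $0<\ell<\rho(v)$, with $\ell<\pi$ if $\kappa=1$. Put $f(t)=\operatorname{sn}_c(\ell-t)$. Then
$$f''=-cf,\qquad f>0\ \text{ on }[0,\ell),\qquad f(\ell)=0,\qquad f'(\ell)=-1 .$$
For $0\le t\le\ell$, define a bilinear form on $\Lambda$ by
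$$Q_t(J,K)=\langle fJ'-f'J,\,K\rangle(t).$$
It is symmetric by (b). With $e=J(0)$, its values at the endpoints are
$$Q_\ell(J,J)=|J(\ell)|^2,\qquad Q_0(J,J)=f(0)\big(\langle S_ve,e\rangle+\operatorname{ct}_c(\ell)\,|e|^2\big).\tag{1}$$
Since $(fJ'-f'J)'=fJ''-f''J=f\,(cJ-RJ)$, we also have
$$\frac{d}{dt}Q_t(J,J)=f\,\big(c|J|^2-\langle RJ,J\rangle\big)+\langle fJ'-f'J,\,J'\rangle .\tag{2}$$

## 3. Proof of Theorem 1

We claim that $Q_t$ is positive definite for every $t\in(0,\ell]$. This holds at $t=\ell$ by (1) and (a). If the claim fails, there is a largest $a\in(0,\ell)$ at which $Q_a$ is not positive definite.

By continuity $Q_a$ is positive semidefinite, so some $J\ne0$ satisfies $Q_a(J,K)=0$ for all $K\in\Lambda$. By (a), this means that $fJ'-f'J=0$ at time $a$. The last term of (2) therefore vanishes, and
$$\frac{d}{dt}\Big|_{t=a}Q_t(J,J)\le f(a)\,(c-\kappa)\,|J(a)|^2<0 .$$
Hence $Q_t(J,J)<0$ for $t$ slightly larger than $a$. This contradicts the choice of $a$ and proves the claim.

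It follows that $Q_0\ge0$. By (1), every unit $e\in T_pN$ satisfies $\langle S_ve,e\rangle\ge-\operatorname{ct}_c(\ell)$. Apply this to $-v$ as well, and let $c\uparrow\kappa$, to get
$$|\langle S_ve,e\rangle|\le\operatorname{ct}_\kappa(\ell).\tag{3}$$
When $\kappa=1$, this forces $\cot\ell\ge0$ for all $0<\ell<\min\{\rho(v),\pi\}$, so $\rho(v)\le\pi/2$. Thus (3) holds for every $\ell\in(0,\rho(v))$ in all three cases.

If $\rho(N)=0$ there is nothing to prove. Otherwise let $\ell\uparrow\rho(N)$. Each $S_v$ is symmetric, so its operator norm is at most $\operatorname{ct}_\kappa(\rho(N))$. Since $|\mathrm{II}(x,y)|=\max_v|\langle S_vx,y\rangle|$, the theorem follows. ∎

## 4. Proof of Theorem 2

We apply the same argument to the sum of the $k$ smallest eigenvalues of $Q_t$.

For $0<t\le\ell$, property (a) shows that $g_t(J,K)=\langle J(t),K(t)\rangle$ is an inner product on $\Lambda$. Let $\mu_1(t)\le\dots\le\mu_{n-1}(t)$ be the eigenvalues of $Q_t$ relative to $g_t$, and put
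$$m=\mu_1+\dots+\mu_k .$$
The function $m$ is continuous, and $m(\ell)=k$ by (1).

Given linearly independent $J_1,\dots,J_k\in\Lambda$, form the $k\times k$ matrices $G(t)=(g_t(J_i,J_j))$ and $B(t)=(Q_t(J_i,J_j))$. The trace of $Q_t$ on the span of the $J_i$ satisfies
$$h(t):=\operatorname{tr}\big(G(t)^{-1}B(t)\big)\ge m(t).\tag{4}$$
This is Ky Fan's inequality. To see it, take a $g_t$-orthonormal eigenbasis $u_j$ and let $P$ be the $g_t$-orthogonal projection onto the span. Then $h=\sum_j\mu_j\,g_t(Pu_j,Pu_j)$, and the weights lie in $[0,1]$ and sum to $k$.

We claim that $m>0$ on $(0,\ell]$. If not, let $a\in(0,\ell)$ be the largest zero of $m$. Choose $J_1,\dots,J_k$ to be $g_a$-orthonormal eigenvectors for $\mu_1(a),\dots,\mu_k(a)$. Then $h(a)=0$, and $h>0$ on $(a,\ell]$ by (4). Hence $h'(a)\ge0$.

We now compute $h'(a)$, evaluating everything at time $a$. By (a), the eigenvector equation reads $fJ_i'-f'J_i=\mu_iJ_i$. Thus
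$$J_i'=\lambda_iJ_i,\qquad\text{where }\ \lambda_i=\frac{\mu_i+f'}{f}.$$
We have $G=I$, $B=\operatorname{diag}(\mu_i)$ and $G_{ii}'=2\lambda_i$. By (2),
$$B_{ii}'=f\,\big(c-\langle RJ_i,J_i\rangle\big)+\lambda_i\mu_i .$$
Since $\sum_{i\le k}\mu_i=0$, we also have $\sum_{i\le k}\lambda_i\mu_i=f^{-1}\sum_{i\le k}\mu_i^2\ge0$. Therefore
$$h'(a)=\operatorname{tr}(B'-G'B)=f\Big(kc-\sum_{i=1}^k\langle RJ_i,J_i\rangle\Big)-\sum_{i=1}^k\lambda_i\mu_i\le kf\,(c-\kappa)<0 .$$
This contradiction proves the claim.

Finally, choose new fields $J_i\in\Lambda$ with $J_i(0)=e_i$. For these, $G(0)=I$, so $h$ is continuous at $0$. By (4) and the claim, $h(0)\ge0$. By (1), this says
$$\sum_{i=1}^k\langle S_ve_i,e_i\rangle\ge-k\operatorname{ct}_c(\ell).\tag{5}$$
Apply (5) to $-v$ as well, and let $c\uparrow\kappa$. This gives $|\sum_i\langle S_ve_i,e_i\rangle|\le k\operatorname{ct}_\kappa(\ell)$. As in Section 3, it forces $\rho(v)\le\pi/2$ when $\kappa=1$. Letting $\ell\uparrow\rho(v)$ completes the proof. ∎

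**Remark.** The proof of (5) uses only that $(0,\ell]$ contains no focal time and that the curvature bound holds with $u=\gamma'(t)$ for $0<t<\ell$. It therefore also gives the versions under radial curvature bounds mentioned in the introduction of [GW1]. Completeness is needed only to ensure that $\gamma$ is defined.

## 5. Comparison with the earlier proofs

All four routes start from the Jacobi equation and properties (a) and (b). The table lists what each needs beyond that to prove Theorem 1.

| Route | Intermediate results | Treatment of $t=0$ in codimension above one |
|---|---|---|
| Transverse Jacobi equation | Wilking's equation; scalar Riccati comparison; blow-up | Quotient by a subspace containing the fields that vanish at $0$ |
| Riccati equation | Matrix Riccati equation; its trace on a parallel subspace; scalar Riccati comparison; blow-up | Expansion of the shape operator at its pole |
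| Index form | Index lemma; integration of the index form on multiples of parallel fields | Control of the inverse Jacobi tensor on the test fields, inside the index lemma |
| This paper | Identity (2) at a null vector | Continuity of $Q_t$ |

The index form proof is also short once the index lemma is granted, but that lemma is where the absence of focal points does its work. Its usual proof writes a test field as $V=YW$, with $Y$ the Jacobi tensor, completes a square and integrates. In higher codimension $Y(0)$ is singular, so one must also show that $W=Y^{-1}V$ behaves well at $0$.

The first two paragraphs of Section 3 replace both that lemma and the test-field computation. Codimension plays no role because $Q_t$ is smooth on all of $[0,\ell]$, and the contradiction occurs at an interior time.

The Riccati and index form routes also describe the equality case, which is not part of Theorems 1 and 2. We do not treat it here, nor the further applications in [GW1].
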